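\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\hpar}{h\,/\!/\,h}
\newcommand{\hperp}{h\perp h}
\newcommand{\lpar}{lin\,/\!/\,lin}
\newcommand{\lperp}{lin\perp lin}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Geometry-independent limits on coherent backscattering of light by cold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coherent backscattering (CBS) of light is strongly reduced when the scatterers
are atoms with a degenerate ground state. This reduction has so far been
calculated for one sample geometry at a time. Here we derive limits that hold
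for every density profile and include all scattering orders. For a dilute cloud
of unpolarized atoms probed on a closed transition $F\rightarrow F+1$ with
$F\geq3$, the enhancement factor lies between $1$ and $3/2$ in all four
polarization channels. For the $3\rightarrow4$ transition of rubidium it never
exceeds $1.37$. In the helicity preserving channel we also find the exact
maximum of the interference contrast over all scattering paths, which is
$772/2581\simeq0.299$ for rubidium.
\end{abstract}

\section{Introduction}

Light that enters a turbid medium comes out as a sum of many partial waves,
whose interferences mostly disappear on average. The backward direction is an
exception, because there each multiple scattering path stays in phase with its
reverse. The resulting peak is known as coherent backscattering (CBS)
\cite{book}. Its height relative to the background, the enhancement factor
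$f_e$, reaches 2 for spherical scatterers in the helicity preserving channel
\cite{wiersma}.

Cold rubidium atoms give a much smaller peak \cite{first}. Labeyrie,
M\"uller, Wiersma, Miniatura and Kaiser \cite{source} measured enhancement
factors between $1.06$ and $1.20$ on the $3\rightarrow4$ transition. They
attributed these values to the Zeeman degeneracy of the ground state, on the
basis of a double scattering calculation in a semi-infinite medium. That
calculation was given in full, for any transition, in \cite{jonck,mueller01}.
All scattering orders were then summed in an infinite medium
\cite{mueller02,akkermans} and, approximately, in a half-space by the method of
images \cite{images}. Monte Carlo simulations have dealt with the shape of real
clouds \cite{mc,kupriyanov}. For two spin-$1/2$ atoms, the loss of contrast has
been related to which-path information \cite{duality}.

Each of these works treats a given geometry. They leave open whether the small
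enhancement is unavoidable, or whether a better shaped cloud could give a large
one. The internal structure alone does not settle the question: two rubidium
atoms aligned with the probe interfere with a contrast of $0.99$ in the flipped
helicity channel. We show that no cloud can turn such paths into a large
enhancement. Within the model used in \cite{source,mueller01,mueller02}, we prove
that $1<f_e<3/2$ for all $F\geq3$, and $f_e\leq1.37$ for rubidium, whatever the
shape and optical thickness of the sample. In the helicity preserving channel we
obtain the best possible bound on the contrast. To our knowledge, no
geometry-independent limit of this kind was known.

Section 2 recalls the model and the weights of the scattering paths. Section 3
deals with an arbitrary cloud, and bounds the sums over all orders by means of a
single function of direction. Section 4 contains the results, first for a
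general transition and then for rubidium.

\section{Coherent backscattering by degenerate atoms}

\subsection{Description of the model}

A weak monochromatic plane wave travels along $\be_z$ and is nearly resonant
with an isolated closed transition $F\rightarrow F+1$, with $F\geq1/2$. The atoms
are at rest, at independent positions, and uniformly distributed over their
Zeeman sublevels. There is no magnetic field. The cloud is dilute, so that light
propagates along straight rays and the local mean free path $l(\br)$ is much
larger than the wavelength. The density and the detuning enter only through
$l(\br)$. This function is arbitrary, except that the number of atoms is finite
and the optical thickness along straight lines is bounded.

The signal at exact backscattering is the sum of a single scattering term
$\gamma_s$, a ladder term $\gamma_l$ and a crossed term $\gamma_c$, and
\begin{equation}
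f_e=1+\frac{\gamma_c}{\gamma_s+\gamma_l}.
\end{equation}
No further approximation is made below.

\subsection{Properties of the atomic vertex}

An atom acts on the polarization through a $3\times3$ tensor $T$, whose entries
are operators on its sublevels. With a suitable normalization, the average over
sublevels is \cite{mueller01,mueller02}
\begin{equation}
\overline{(T_{jl})^{\dagger}T_{ik}}
=w_1\delta_{ik}\delta_{jl}+w_2\delta_{il}\delta_{jk}+w_3\delta_{ij}\delta_{kl},
\end{equation}
where, with $D=10(F+1)(2F+1)$,
\begin{equation}
Dw_1=6F^2+17F+10,\quad Dw_2=-4F(F+2),\quad Dw_3=F(6F+7).
\end{equation}
We write $w=w_3$ and $u=-w_2$. We use the scalar product
$(X,Y)=\tr X^{\dagger}Y$ on $3\times3$ matrices, with norm $|X|$.

In a ladder diagram an atom applies the map
$\Phi X=w_1X+w_2X^{T}+w_3(\tr X)\one$, which sends positive matrices to positive
matrices. In a crossed diagram it applies the map $\Psi$ obtained by exchanging
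$w_2$ and $w_3$. Both maps are self-adjoint. On symmetric matrices,
\begin{equation}
\Phi X=\lambda_2X+w(\tr X)\one,\qquad \Psi X=\chi_2X-u(\tr X)\one .
\label{maps}
\end{equation}
The eigenvalues on scalar, antisymmetric and traceless symmetric matrices are
\begin{equation}
\begin{aligned}
\lambda_0&=1, & \lambda_1&=\frac{F+2}{2(F+1)}, &
\lambda_2&=\frac{(F+2)(2F+5)}{D},\\
\chi_0&=\frac{10}{D}, & \chi_1&=\frac{1}{2F+1}, &
\chi_2&=\frac35+\frac{6F+4}{D}.
\end{aligned}
\end{equation}
They are all positive. It is convenient to set
\begin{equation}
\Lambda=\lambda_2+2w,\qquad \nu=\chi_2/\Lambda,\qquad d=\lambda_2/\Lambda .
\end{equation}
One has $\chi_2=\lambda_2+w+u$, $u\leq w$ and $\lambda_1=(2\nu-1)\Lambda$. Moreover
\begin{equation}
1-\nu=\frac{2-1/F}{14+23/F+10/F^2},\qquad
\frac{\lambda_2}{w}=\Big(1+\frac2F\Big)\frac{2F+5}{6F+7}.
\end{equation}
Hence $\chi_2$, $\nu$, $\lambda_2/w$ and $d$ all decrease with $F$, and
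$6/7<\nu\leq1$. For $F=3$,
\begin{equation}
(w,u,\lambda_1,\lambda_2,\chi_1,\chi_2,\Lambda)=\tfrac1{56}(15,12,35,11,8,38,41).
\label{rb}
\end{equation}

\subsection{Scattering paths and polarization channels}

Propagation along a unit vector $\bn$ projects the field with
$P=\one-\bn\bn^{T}$. On matrices this gives the orthogonal projector
$\cP_{\bn}X=PXP$. Let $\eps$ and $\eps'$ be the incident and detected
polarizations, and put
\begin{equation}
A=\eps\eps^{\dagger},\qquad A'=\eps'\eps'^{\dagger},\qquad E=\eps\eps'^{T}.
\end{equation}
A path through $N$ atoms, with links along $\bn_1,\dots,\bn_{N-1}$, has the
ladder and crossed weights
\begin{equation}
L_N=(A',\Phi\cP_{\bn_{N-1}}\Phi\cdots\cP_{\bn_1}\Phi A),\qquad
C_N=(E^{T},\Psi\cP_{\bn_{N-1}}\Psi\cdots\cP_{\bn_1}\Psi E).
\label{paths}
\end{equation}
The first is the mean square of the direct amplitude. The second is the mean
product of the direct amplitude with the conjugate reverse one. Reading the
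reverse amplitude backwards transposes each $T$, and this is what turns $\Phi$
into $\Psi$. All the maps in (\ref{paths}) act separately on symmetric and
antisymmetric matrices.

Let $\eps_{\pm}=(\be_x\pm i\be_y)/\sqrt2$. We write
$\eps_{\pm}\eps_{\pm}^{\dagger}=(\Pi\pm H)/2$, where $\Pi$ projects on the $xy$
plane and $H$ is antisymmetric. The pair $(\eps,\eps')$ is $(\eps_+,\eps_-)$ in
the helicity preserving channel $\hpar$, $(\eps_+,\eps_+)$ in $\hperp$,
$(\be_x,\be_x)$ in $\lpar$, and $(\be_x,\be_y)$ in $\lperp$.

We will need the projections of the symmetric and antisymmetric parts $E_s$ and
$E_a$ of $E$. They follow from (\ref{maps}). With $t=n_x^2$ in the $\lpar$ channel
and $t=n_z^2$ in the others,
\begin{equation}
\begin{array}{|c|c|c|}\hline
 & |\cP_{\bn}\Psi E_s|^2 & |\cP_{\bn}\Psi E_a|^2\\\hline
\hpar & (\chi_2/2-u)^2+(\chi_2t/2-u)^2 & \chi_1^2t/2\\\hline
\hperp & \chi_2^2(1+t)^2/4 & 0\\\hline
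\lpar & u^2+(\chi_2(1-t)-u)^2 & 0\\\hline
\lperp & \chi_2^2(t+2n_x^2n_y^2)/2 & \chi_1^2t/2\\\hline
\end{array}
\label{table}
\end{equation}
For the ladder terms, with $W=\Phi\Pi/2=\lambda_2\Pi/2+w\one$ and $t=n_z^2$,
\begin{equation}
|\cP_{\bn}W|^2=\Lambda^2/4+(w+\lambda_2t/2)^2,\qquad
|\cP_{\bn}\Phi H/2|^2=\lambda_1^2t/2 .
\label{ladtable}
\end{equation}
For example, a rubidium pair along $\be_z$ has
$C_2/L_2=2\cdot38^2/(41^2+35^2)\simeq0.99$ in the $\hperp$ channel, as quoted in
the introduction.

\section{Clouds of arbitrary shape}

\subsection{Propagation between atoms}

Let $\tau(\br,\br')$ be the optical distance between two points, and let $g(\br)$
be the attenuated intensity of the probe. At exact backscattering the outgoing
light suffers the same attenuation. A path therefore carries the factor
$g(\br_1)g(\br_N)$ in both the ladder and the crossed term. Each link carries the
factor $\frac32e^{-\tau}/(4\pi|\br-\br'|^2)$, and each position is integrated with
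the measure $d\mu=d^3r/l(\br)$.

We work with matrix valued functions that are square integrable for $\mu$, and
extend the notation $(\cdot,\cdot)$ to them. Since only ratios matter, we
normalize $\int g^2d\mu=1$. In polar coordinates, a link is the operator
\begin{equation}
K=\tfrac32\left\langle G_{\bn}\cP_{\bn}\right\rangle,\qquad
(G_{\bn}\varphi)(\br)=\frac12\int_{-\infty}^{\infty}
e^{-\tau(\br,\br+s\bn)}\,\varphi(\br+s\bn)\,\frac{ds}{l(\br+s\bn)},
\end{equation}
where the brackets denote the uniform average over $\bn$. Thus
\begin{equation}
\gamma_s+\gamma_l=\sum_{N\geq1}\big(gA',\Phi(K\Phi)^{N-1}gA\big),\qquad
\gamma_c=\sum_{N\geq2}\big(gE^{T},\Psi(K\Psi)^{N-1}gE\big).
\label{series}
\end{equation}
For a slab or a half-space, the same formulas hold per unit area.

Let us use the optical distance as the coordinate on each line parallel to
$\bn$. Then $d\mu=d^2r_{\perp}d\tau$, and $G_{\bn}$ is the convolution by
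$e^{-|\tau|}/2$, restricted to an interval. The Fourier transform of this kernel
is $1/(1+k^2)$. So, for any cloud, $G_{\bn}$ is self-adjoint and
\begin{equation}
0\leq G_{\bn}\leq1 .
\label{G}
\end{equation}
The corresponding property of the scalar transport operator is well known
\cite{vladimirov,blake}. Here we use it direction by direction. As $G_{\bn}$ acts
on positions and $\cP_{\bn}$ on polarizations, it gives
\begin{equation}
0\leq K\leq K_0,\qquad
K_0X=\tfrac32\langle\cP_{\bn}\rangle X
=\tfrac12X+\tfrac1{10}\big(X+X^{T}+(\tr X)\one\big).
\label{K0}
\end{equation}
The map $K_0$ is the propagator of the infinite medium at zero wave vector. It has
the same eigenspaces as $\Phi$ and $\Psi$, with eigenvalues $1$, $1/2$ and $7/10$
\cite{mueller02}. If no line has an optical thickness larger than $b$, the
integral of the kernel gives $G_{\bn}\leq1-e^{-b/2}$, so the series
(\ref{series}) converge.

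The geometry will enter our bounds only through the function
\begin{equation}
\xi(\bn)=\int g\,G_{\bn}g\;d\mu,\qquad 0<\xi(\bn)\leq1 .
\end{equation}
Indeed, for a constant matrix $X$,
\begin{equation}
(gX,KgX)=\tfrac32\big\langle\xi\,|\cP_{\bn}X|^2\big\rangle .
\label{xi}
\end{equation}
As a check, a half-space has $\xi=1/(1+|n_z|)$, and its bistatic coefficients are
$3/4$ times ours. In the $\hpar$ channel, eqs.~(\ref{table}) and
(\ref{ladtable}) then give $0.040$, $0.131$ and $0.028$ for the single, double
ladder and double crossed terms of rubidium. These are the values listed in
\cite{source}.

\subsection{Interference term}

For a constant matrix $X$, define
\begin{equation}
\cC[X]=\sum_{N\geq2}\big(gX,\Psi(K\Psi)^{N-1}gX\big),
\end{equation}
and call $\cC_2[X]=\frac32\langle\xi|\cP_{\bn}\Psi X|^2\rangle$ its first term.
Since $E^{T}=E_s-E_a$,
\begin{equation}
\gamma_c=\cC[E_s]-\cC[E_a].
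\end{equation}

With $v=K^{1/2}\Psi gX$ and $R=K^{1/2}\Psi K^{1/2}$, we have
$\cC[X]=\sum_{j\geq0}(v,R^jv)$. The operator $R$ is positive and has the same norm
as $\Psi^{1/2}K\Psi^{1/2}$. By (\ref{K0}), this norm is at most the largest of
$\chi_0$, $\chi_1/2$ and $7\chi_2/10$, which is
\begin{equation}
\beta=\tfrac7{10}\chi_2 .
\end{equation}
On antisymmetric matrices the norm is at most $\chi_1/2$. Summing the geometric
series, we get
\begin{equation}
\cC_2[E_s]\leq\cC[E_s]\leq\frac{\cC_2[E_s]}{1-\beta},\qquad
\cC_2[E_a]\leq\cC[E_a]\leq\frac{\cC_2[E_a]}{1-\chi_1/2}.
\label{crossed}
\end{equation}
For rubidium $1/(1-\beta)=40/21$. In the $\hperp$ and $\lpar$ channels, all the
higher orders together thus contribute less to the peak than double scattering
does, in any cloud.

\subsection{Incoherent background}

In the same way, define
\begin{equation}
\cL[X]=\sum_{N\geq1}\big(gX,\Phi(K\Phi)^{N-1}gX\big),
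\end{equation}
with first terms $\cL_1[X]=(X,\Phi X)$ and
$\cL_2[X]=\frac32\langle\xi|\cP_{\bn}\Phi X|^2\rangle$. We now need a lower bound.
The operator $R'=\Phi^{1/2}K\Phi^{1/2}$ lies between $0$ and $1$, and
$\cL[X]=(v,(1-R')^{-1}v)$ with $v=\Phi^{1/2}gX$. Completing the square gives, for
any $v'$, the usual variational inequality
\[
(v,(1-R')^{-1}v)\geq2\operatorname{Re}(v,v')-(v',(1-R')v').
\]
We take $v'=\Phi^{-1/2}gV$, where $V$ is a constant trial matrix. By (\ref{xi}),
\begin{equation}
\cL[X]\geq2\operatorname{Re}(X,V)-(V,\Phi^{-1}V)
+\tfrac32\big\langle\xi\,|\cP_{\bn}V|^2\big\rangle .
\label{var}
\end{equation}
The best multiple of $\Phi X$ yields in particular
\begin{equation}
\cL[X]\geq\frac{\cL_1[X]}{1-y},\qquad y=\frac{\cL_2[X]}{\cL_1[X]}<1 .
\label{geom}
\end{equation}
A cloud with much double scattering therefore has a large background from higher
orders as well.

In the $\hperp$ and $\lpar$ channels $A'=A$, and
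\begin{equation}
\gamma_s+\gamma_l=\cL[A].
\label{bg1}
\end{equation}
In the $\hpar$ channel the background is $\cL[\Pi/2]-\cL[H/2]$. On antisymmetric
matrices $K\leq1/2$, so the argument of section 3.2 bounds $\cL[H/2]$ from above.
This gives
\begin{equation}
\gamma_s+\gamma_l\geq\cL[\Pi/2]-\frac{\lambda_1}{2}
-\frac32\Big\langle\xi\,\frac{\lambda_1^2n_z^2}{2-\lambda_1}\Big\rangle .
\label{bg2}
\end{equation}

The $\lperp$ channel needs one more remark. For real symmetric matrices, let
$\cB(X,Y)=\sum_{j\geq0}(gX,K(\Phi K)^jgY)$. This form is symmetric. It is
nonnegative when $X$ and $Y$ are positive matrices, because $\Phi$ and $\cP_{\bn}$
preserve positivity and $G_{\bn}$ has a positive kernel. Put
$Z=\lambda_2(A-A')/2$. Then $\Phi A=W+Z$ and $\Phi A'=W-Z$, so that
\[
\gamma_s+\gamma_l=w+\cB(W,W)-\cB(Z,Z).
\]
Both matrices $dW\pm Z$ are positive, since $dW\geq\lambda_2\Pi/2$. Hence
$\cB(dW+Z,dW-Z)\geq0$, that is $\cB(Z,Z)\leq d^2\cB(W,W)$. Finally
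$\cB(W,W)=\cL[\Pi/2]-\Lambda/2$, and
\begin{equation}
\gamma_s+\gamma_l\geq w+(1-d^2)\big(\cL[\Pi/2]-\Lambda/2\big).
\label{bg3}
\end{equation}

\section{Results}

\subsection{Enhancement factor for a general transition}

Our first result is that, \textit{for any cloud and any $F\geq1/2$},
\begin{align}
1<f_e&\leq1+\frac{1}{4(1-\beta)} &&(\hperp\ \text{and}\ \lpar),
\label{res1}\\
1<f_e&\leq1+\frac{\nu^2}{(1-\beta)(1-d)\big(1+\sqrt{1+d}\big)^2} &&(\lperp).
\label{res2}
\end{align}

Consider first the channels of (\ref{res1}), where $E_a=0$. The two paths through
a pair of atoms have the same ladder weight, so $C_2\leq L_2$ by the
Cauchy--Schwarz inequality. Thus $\cC_2[E]\leq\cL_2[A]$. Equations
(\ref{crossed}), (\ref{geom}) and (\ref{bg1}) give
\[
0<f_e-1\leq\frac{y(1-y)}{1-\beta},
\]
and $y(1-y)\leq1/4$.

In the $\lperp$ channel, we use $2n_x^2n_y^2\leq(1-t)^2/2$ in (\ref{table}) and
$w+\lambda_2t/2\geq\Lambda t/2$ in (\ref{ladtable}). This gives
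\[
|\cP_{\bn}\Psi E_s|^2\leq\tfrac14\chi_2^2(1+t^2)\leq\nu^2|\cP_{\bn}W|^2 .
\]
Let $y$ be the ratio in (\ref{geom}) for $X=\Pi/2$, for which $\cL_1=\Lambda/2$.
Then $\gamma_c\leq\nu^2\Lambda y/(2(1-\beta))$. Since $w=(1-d)\Lambda/2$,
eq.~(\ref{bg3}) gives
\[
f_e-1\leq\frac{\nu^2}{(1-\beta)(1-d)}\;\frac{y(1-y)}{1+dy}.
\]
The inverse of the last fraction is $1/y+(1+d)/(1-y)$, whose minimum is
$(1+\sqrt{1+d})^2$. This proves the upper bound in (\ref{res2}). The lower bound
follows from (\ref{table}) and (\ref{crossed}), because
$\chi_2^2>9/25>1/3\geq\chi_1^2/(1-\chi_1/2)$.

The same argument gives $f_e>1$ in the $\hpar$ channel when $F\geq3$. Indeed,
\[
\frac{\chi_2/2-u}{\chi_1}=\frac{2(F+1)^2+3}{10(F+1)}\geq\frac78,
\qquad\text{while}\qquad \frac1{2-\chi_1}\leq\frac7{13}<\Big(\frac78\Big)^2 .
\]

The upper bounds (\ref{res1}) and (\ref{res2}) increase with $\beta$, $\nu$ and
$d$, so they decrease with $F$. For $F=3$ they are below $1.477$ and $1.495$. The
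next section shows that $f_e<1.3$ in the $\hpar$ channel. Altogether,
\textit{for $F\geq3$, for any cloud and in all four channels},
\begin{equation}
1<f_e<\tfrac32 .
\label{main}
\end{equation}

\subsection{Contrast in the helicity preserving channel}

In the $\hpar$ channel a bound holds for each path separately. Define
\begin{equation}
\kappa=\frac{(\chi_2-2u)^2+4u^2}{\Lambda^2+4w^2}
=\frac{16F^4+64F^3+80F^2+32F+20}{68F^4+196F^3+201F^2+92F+20}.
\end{equation}
\textit{For $F\geq3$ and every path},
\begin{equation}
C_2\leq\kappa L_2,\qquad C_N\leq\kappa\,\nu^{N-3}L_N\quad(N\geq3).
\label{pathbound}
\end{equation}
The paths enter $\gamma_c$ and $\gamma_l$ with the same positive factors, so
\textit{for any cloud}
\begin{equation}
\gamma_c\leq\kappa\,\gamma_l ,
\label{contrast}
\end{equation}
\textit{and the constant $\kappa$ cannot be lowered}.

For rubidium $\kappa=772/2581$ and $\nu=38/41$. The condition $\kappa<3/10$ reads
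$44F^4>52F^3+197F^2+44F+140$. It holds at $F=3$, and hence for all larger $F$. We
now prove (\ref{pathbound}) and the optimality of $\kappa$.

\subsubsection{Double scattering}

From (\ref{table}) and (\ref{ladtable}),
\begin{equation}
\begin{aligned}
L_2&=\Lambda^2/4+(w+\lambda_2t/2)^2-\lambda_1^2t/2,\\
C_2&=(\chi_2/2-u)^2+(\chi_2t/2-u)^2-\chi_1^2t/2 .
\end{aligned}
\label{double}
\end{equation}
The function $\kappa L_2-C_2$ is concave in $t$, since
$\kappa\lambda_2^2<\chi_2^2$. It vanishes at $t=0$ by the definition of $\kappa$.
At $t=1$ one finds $L_2=2(w-u)\chi_2$ and $C_2=2(w-u)\lambda_2$. So we only need
$\kappa\geq\lambda_2/\chi_2$, which reads
\begin{equation}
56F^5+148F^4-190F^3-1009F^2-1070F-300\geq0 .
\label{poly}
\end{equation}
The left-hand side equals $7875$ at $F=3$, and it is an increasing function of $F$
once divided by $F^4$. This proves the case $N=2$. It also shows that
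$\kappa\geq\lambda_2/\chi_2>1/6$.

\subsubsection{Higher orders}

Let $N\geq3$ and $\kappa_N=\kappa\nu^{N-3}$. An antisymmetric matrix is dual to a
vector, and $\cP_{\bn}$ projects this vector on $\bn$. Therefore
\begin{equation}
L_N=L^s-\tfrac12\lambda_1^N\Omega,\qquad C_N=C^s-\tfrac12\chi_1^N\Omega,
\end{equation}
where
$\Omega=(\be_z\cdot\bn_1)(\bn_1\cdot\bn_2)\cdots(\bn_{N-1}\cdot\be_z)$, and $L^s$,
$C^s$ are the weights (\ref{paths}) with $\Pi/2$ at both ends. As
$\chi_1/\lambda_1<2/7$, we have $\chi_1^N\leq\kappa_N\lambda_1^N$. It is thus
enough to show that
\begin{equation}
C^s/\kappa_N+\tfrac12\lambda_1^N|\Omega|\leq L^s .
\label{goal}
\end{equation}

A real symmetric matrix in the plane orthogonal to a link is described by Stokes
parameters $I$ and $\bq=(Q,U)$. Here $I$ is the trace, $|\bq|$ is the difference
of the eigenvalues, and $(X,X')=(II'+\bq\cdot\bq')/2$. A rotation of the axes
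leaves $I$ and $|\bq|$ unchanged. At an intermediate atom, let $s$ be the squared
cosine of the scattering angle, and take the first axis normal to the scattering
plane. The projection on the next link then acts on $(I,Q,U)$ as
\begin{equation}
S=\frac12\begin{pmatrix}1+s&1-s&0\\1-s&1+s&0\\0&0&\pm2\sqrt s\end{pmatrix}.
\end{equation}
By (\ref{maps}), one ladder step is $\lambda_2S+\operatorname{diag}(2w,0,0)$ and
one crossed step is $\chi_2S-\operatorname{diag}(2u,0,0)$. We are going to compare
both with the common factor $(4+s)/5$, which is at least $\sqrt s$.

\textit{Ladder steps.} Suppose that $|\bq|\leq I/5$. After one step,
\[
I_{\rm new}\geq\big[2w+\tfrac15\lambda_2(2+3s)\big]I,\qquad
|\bq_{\rm new}|\leq\lambda_2\Big[\frac{1-s}{2}+\frac{1+s}{10}\Big]I
\leq\tfrac35\lambda_2I .
\]
For $F\geq3$ we have $\lambda_2/w\leq11/15<10/13$. This implies
$|\bq_{\rm new}|\leq I_{\rm new}/5$, so the assumption is preserved. It also
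implies $I_{\rm new}\geq\Lambda I(4+s)/5$. On the first link, with
$t=(\bn_1\cdot\be_z)^2$, the matrix $\cP_{\bn_1}W$ has
\[
I(t)=2w+\tfrac12\lambda_2(1+t),\qquad q(t)\equiv|\bq|=\tfrac12\lambda_2(1-t),
\]
and $q(t)/I(t)\leq11/71<1/5$.

Let $t'=(\bn_{N-1}\cdot\be_z)^2$, and let $\omega$ be the product of the factors
$(4+s)/5$ over the $N-2$ intermediate atoms. We obtain
\[
L^s\geq\tfrac12\,\omega\Lambda^{N-2}I(t)\big[I(t')-q(t')/5\big].
\]
Reversing the path does not change $L^s$, so the same bound holds with $t$ and
$t'$ exchanged. The geometric mean of the two bounds is
\begin{equation}
L^s\geq\tfrac12\,\omega\Lambda^{N-2}\sqrt{J(t)J(t')},\qquad J=I\,(I-q/5).
\label{Ls}
\end{equation}

\textit{Crossed steps.} Here we follow the norm $M=(I^2+|\bq|^2)^{1/2}$. The
$(I,Q)$ block of a crossed step is affine in $s$, so its operator norm is convex
in $s$. This norm is $\chi_2$ at $s=1$. At $s=0$ it is
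$\chi_2/2-u+(u^2+\chi_2^2/4)^{1/2}$, a decreasing function of $u$. For $F\geq3$ we
have $u/\chi_2\geq6/19$, so this value is below $4\chi_2/5$. The $U$ component is
multiplied by $\pm\chi_2\sqrt s$. Each step therefore multiplies $M$ by at most
$\chi_2(4+s)/5$, and
\begin{equation}
C^s\leq\tfrac12\,\omega\chi_2^{N-2}M(t)M(t'),\qquad
M(t)^2=2(\chi_2/2-u)^2+2(\chi_2t/2-u)^2 .
\label{Cs}
\end{equation}

\textit{Comparison.} We also have $|\Omega|\leq\omega\sqrt{tt'}$ and
$\lambda_1\leq\Lambda$. By (\ref{Ls}), (\ref{Cs}) and the Cauchy--Schwarz
inequality, (\ref{goal}) follows if
\begin{equation}
\frac{\nu}{\kappa}M(t)^2+\frac{\lambda_1^3}{\Lambda}\,t\leq J(t)
\qquad(0\leq t\leq1).
\label{oneend}
\end{equation}
The coefficient of $t^2$ is $\nu\chi_2^2/(2\kappa)$ on the left, which is larger
than the coefficient $3\lambda_2^2/10$ on the right. So it is enough to check the
two end points.

At $t=0$, the definition of $\kappa$ gives $M^2=\kappa(I^2+q^2)$. The condition is
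$\nu(1+q^2/I^2)\leq1-q/(5I)$. With $\nu\leq38/41$ and $q/I\leq11/71$, the left-hand
side is below $0.95$ and the right-hand side is above $0.96$.

At $t=1$ the condition is
\begin{equation}
\nu\,\frac{1+(2w/\Lambda)^2}{1+\big(2u/(\chi_2-2u)\big)^2}+(2\nu-1)^3\leq1 .
\end{equation}
For $F=3$ the two terms are below $0.362$ and $0.623$. For $F\geq7/2$ we use
$2w/\Lambda<6/7$, $\nu\leq241/262$ and
\[
\frac{2u}{\chi_2-2u}=\frac{4F(F+2)}{2F(F+2)+5}\geq\frac{154}{87}.
\]
The two terms are then below $0.389$ and $0.593$. This completes the proof of
(\ref{pathbound}).

\subsubsection{Optimal geometries}

A pair of atoms at right angles to the probe has $C_2=\kappa L_2$. The same
contrast is approached by a slab normal to the probe, when its optical thickness
$b$ tends to zero. A line of direction $\bn$ has thickness $b/|n_z|$, so
$\xi(\bn)\leq\|G_{\bn}\|\leq\min(1,b/(2|n_z|))$. For $|n_z|\geq b$, $\xi$ is also
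larger than a constant times $b/|n_z|$. Hence $\langle\xi\rangle$ is of order
$b\ln(1/b)$, and the directions with $|n_z|$ above any fixed value contribute only
$O(b)$. The orders $N\geq3$ contribute $O(\|K\|^2)=O(b^2\ln^2b)$. It follows that
$\gamma_c/\gamma_l\rightarrow\kappa$.

The rate $\nu$ in (\ref{pathbound}) is also optimal. For a straight chain at right
angles to the probe, every step has $s=1$ and $\Omega=0$. The dominant eigenvalues
are then $\chi_2$ for the crossed steps and $\Lambda$ for the ladder steps, so
$C_N/L_N$ decays exactly as $\nu^N$.

Finally, the restriction $F\geq3$ is needed. For $1\leq F\leq5/2$ the inequality
(\ref{poly}) fails, and a pair aligned with the probe has a contrast larger than
$\kappa$.

\subsection{The case of rubidium}

Section 4.1 allowed all the double scattering to take place in the most favorable
direction. The constraint $\xi\leq1$ forbids this, and leads to better limits.
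\textit{For $F=3$ and any cloud, $f_e$ is at most the value in the last row below.}
\[
\begin{array}{|l|c|c|c|c|}\hline
 & \hpar & \hperp & \lpar & \lperp\\\hline
\text{measured \cite{source}} & 1.06 & 1.20 & 1.15 & 1.12\\\hline
\text{double scattering, half-space \cite{source}} & 1.166 & 1.213 & 1.204 & 1.206\\\hline
\text{upper limit, all orders, any cloud} & \mathbf{1.28} & \mathbf{1.37} & \mathbf{1.36} & \mathbf{1.37}\\\hline
\end{array}
\]

To derive these limits we bound both the peak and the background by expressions
that are affine in $\xi$:
\begin{equation}
\gamma_c\leq\tfrac32\langle\xi c\rangle,\qquad
\gamma_s+\gamma_l\geq B+\tfrac32\langle\xi h\rangle .
\end{equation}
Since $0\leq\xi\leq1$, we then have $f_e\leq1+\eta$ as soon as
\begin{equation}
\big\langle(c-\eta h)_+\big\rangle\leq\tfrac23\eta B ,
\label{crit}
\end{equation}
where $(\cdot)_+$ is the positive part. The cloud no longer appears in this
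criterion.

By (\ref{crossed}) we can take
$c=\frac{40}{21}|\cP_{\bn}\Psi E_s|^2-|\cP_{\bn}\Psi E_a|^2$, which is read from
(\ref{table}) and (\ref{rb}). For the background we use (\ref{var}) with
\[
V=p\,(\one-\be\be^{T})+r\,\be\be^{T}+mH .
\]
Here $\be=\be_x$ in the $\lpar$ channel and $\be=\be_z$ in the others, and $m=0$
except in the $\hperp$ channel. With $t=(\bn\cdot\be)^2$,
\begin{align*}
(V,\Phi^{-1}V)&=\phi\equiv\tfrac1{11}(52p^2-60pr+41r^2)+\tfrac{16}{5}m^2,\\
|\cP_{\bn}V|^2&=h_0\equiv p^2+\big(r+(p-r)t\big)^2+2m^2t .
\end{align*}
Equations (\ref{bg1}), (\ref{bg2}) and (\ref{bg3}) give $B$ and $h$ as follows,
where $1-d^2=1560/1681$. We also list our choice of parameters.
\[
\begin{array}{|c|c|c|c|c|}\hline
 & B & h & (p,r,m) & \eta\\\hline
\hpar & 2p-\phi-5/16 & h_0-25t/88 & (0.49,\,0.4,\,0) & 0.28\\\hline
\hperp & 2(p+m)-\phi & h_0 & (0.75,\,0.6,\,0.4) & 0.37\\\hline
\lpar & 2r-\phi & h_0 & (0.55,\,0.8,\,0) & 0.36\\\hline
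\lperp & \frac{15}{56}+(1-d^2)\big(2p-\phi-\frac{41}{112}\big) & (1-d^2)h_0 & (0.625,\,0.5,\,0) & 0.37\\\hline
\end{array}
\]

In the first three channels, $c-\eta h$ is a quadratic polynomial in $t$. In the
$\lperp$ channel it also depends on the azimuth $\varphi$, through
$n_x^2n_y^2=\frac14(1-t)^2\sin^22\varphi$. It is then a convex combination, with
weights $\cos^22\varphi$ and $\sin^22\varphi$, of its values at $\varphi=0$ and
$\varphi=\pi/4$. The positive part is convex, so the left-hand side of
(\ref{crit}) is at most the mean of the results for these two azimuths.

Rounding the coefficients upwards gives polynomials $\Delta(t)\geq c-\eta h$. The
variable $\sqrt t$ is uniformly distributed on $[0,1]$. For each $\Delta$ we give
an interval $Y$ of this variable such that $\Delta\leq0$ outside $Y$ and
$\Delta\geq-\epsilon$ on $Y$. These properties are checked at the end points,
since each $\Delta$ is monotonic on $Y$, and is convex or increasing in $t$ on
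$[0,1]$. Then
\[
\langle\Delta_+\rangle\leq\Sigma\equiv\int_Y\big(\Delta(x^2)+\epsilon\big)\,dx .
\]
{\small
\[
\begin{array}{|c|c|c|c|c|c|}\hline
 & \Delta(t) & Y & \epsilon & \Sigma\leq & \frac23\eta B\geq\\\hline
\hpar & 0.0052-0.2277t+0.2170t^2 & [0,0.16] & 0.0005 & 0.0007 & 0.0009\\\hline
\hperp & -0.1220+0.2536t+0.2110t^2 & [0.6,1] & 0.0034 & 0.0578 & 0.0596\\\hline
\lpar & 0.1588-1.0561t+0.8546t^2 & [0,0.42] & 0.0010 & 0.0433 & 0.0442\\\hline
\varphi=0 & -0.2199+0.3855t-0.0053t^2 & [0.758,1] & 0.0002 & 0.0186 & \\
\varphi=\pi/4 & -0.0007-0.0531t+0.2140t^2 & [0.5,1] & 0.0006 & 0.0260 & \\
\lperp & \text{mean of the two rows above} & & & 0.0223 & 0.0225\\\hline
\end{array}
\]
}%
The criterion (\ref{crit}) is met in the four channels, which proves the limits.

\subsection{Discussion}

We do not claim that the four rubidium limits, or the constant $3/2$, are the
best possible. Only (\ref{contrast}) and the rate $\nu$ are shown to be optimal.
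There is however little room left in the $\hperp$ channel. The measured peak
height $f_e-1=0.20$ is already more than half of the limit $0.37$.

A collimated probe with a nonuniform intensity cannot beat the limits in the
$\hpar$, $\hperp$ and $\lpar$ channels. The entrance and exit factors $g_{\rm in}$
and $g_{\rm out}$ are then different, and $\gamma_s$ and $\gamma_c$ involve
$g=\sqrt{g_{\rm in}g_{\rm out}}$. In these channels a path and its reverse have the
same $L_N$, and
\[
g_{\rm in}(\br_1)g_{\rm out}(\br_N)+g_{\rm in}(\br_N)g_{\rm out}(\br_1)
\geq2g(\br_1)g(\br_N).
\]
So $\gamma_l$ is at least its value computed with $g$. Our derivations apply to
this $g$, since they used only its positivity.

The lower bound $f_e>1$ also has some content. Destructive interference has been
predicted for oriented atoms when several hyperfine levels take part
\cite{anti}. It can even occur for individual paths in the present model. For
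$F=1/2$, eq.~(\ref{double}) gives $C_2/L_2=(13-25t)/(29-9t)$, which is negative for
$13/25<t<1$. Equation (\ref{main}) shows that no cloud of unpolarized atoms with
$F\geq3$ can produce a dip.

\section{Conclusion}

We have shown that the weakness of coherent backscattering by unpolarized atoms,
first explained with double scattering in a half-space, persists at all orders and
in every sample. The reason is that one propagation operator governs both series.
The crossed series converges at a rate fixed by the atom, while any geometry that
favors double scattering also builds up the background. For $F\geq3$ the
enhancement factor stays between $1$ and $3/2$, and for rubidium it is at most
$1.37$. In the helicity preserving channel no path has a better contrast than a
transverse pair of atoms.

An enhancement above these limits would therefore show, without any knowledge of
the cloud's shape, that one of the assumptions of section 2.1 fails. A magnetic
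field \cite{sigwarth}, optical pumping or neighboring hyperfine levels
\cite{kupriyanov} are natural candidates. The optimal constants in the presence of
single scattering, and the $\hpar$ channel for $F<3$, remain to be determined.

\end{document}
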